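\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\d{\mathrm d}\def\nn{\nabla}\def\si{\sigma}\def\ep{\varepsilon}
\def\<{\langle}\def\>{\rangle}
\def\sV{\mathscr V}\def\sB{\mathscr B}\def\cN{\mathcal N}
\def\1{\mathbf 1}\def\Tr{\mathrm{Tr}}
\allowdisplaybreaks

\title{\bf Gradient estimates for BSDEs with controlled degenerate noise and some applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that bounded terminal data become Lipschitz for Bellman-Isaacs equations in which the controls change the degenerate directions of the noise and the drift that transports it.
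The result holds for every family of step two H\"ormander systems of box dimension less than one, in particular for every finite family, and it fails in dimension one.
For Hamiltonian systems and chains we obtain the optimal rates when all convex combinations of the coupling matrices are surjective, and we show that this condition cannot be weakened.
The maximum of two operators may have no smoothing effect even though all their convex combinations satisfy H\"ormander's condition.
As an application, we obtain gradient estimates for degenerate McKean-Vlasov FBSDEs with bounded measurable terminal data.
\end{abstract}

\section{Introduction}

Let $W$ be an $m$-dimensional Brownian motion and let $A_1,A_2$ be compact metric spaces. For an adapted control $a_r=(\alpha_r,\beta_r)$ with values in $A:=A_1\times A_2$, consider the forward-backward stochastic differential equation (FBSDE)
\begin{align}
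X_s&=x+\int_t^s b^{a_r}(r,X_r)\d r+\int_t^s\si^{a_r}(r,X_r)\d W_r,\label{F}\\
Y_s&=g(X_T)+\int_s^Tf^{a_r}(r,X_r,Y_r,Z_r)\d r-\int_s^TZ_r\d W_r,\qquad s\in[t,T],\label{B}
\end{align}
where $X$ is $\R^d$-valued and $Y$ is real. One player chooses $\alpha$ to make $Y_t$ small and the other chooses $\beta$ to make it large. Buckdahn and Li \cite{BL} proved that, for Lipschitz data, the upper value $u(t,x)$ of this game is the viscosity solution of
\begin{equation}\label{HJBI}
\begin{cases}
\partial_tu+\inf\limits_{\alpha\in A_1}\sup\limits_{\beta\in A_2}\Big\{\frac12\Tr\big(\si^a\si^{a*}\nn^2u\big)+\<b^a,\nn u\>+f^a(t,x,u,\si^{a*}\nn u)\Big\}=0,\\
u(T,\cdot)=g.
\end{cases}
\end{equation}
When $A$ is a single point this is the nonlinear Feynman-Kac formula of Pardoux and Peng \cite{PP}. We are interested in bounds on $\nn u(t,\cdot)$, $t<T$, which depend on $g$ only through $\|g\|_\infty$.

Without control, such bounds come from Bismut type formulas. These were obtained by Ma and Zhang \cite{MaZ} and by Fuhrman and Tessitore \cite{FT} for non-degenerate noise, and by Zhang \cite{ZJF} for degenerate noise in dimension one. Crisan and Delarue \cite{CD} proved derivative bounds under the UFG condition. Fan, R\"ockner and Zhang \cite{FRZ} showed that a derivative formula for the forward equation passes to the backward equation when its weight is integrable in time. They treated non-degenerate, Gruschin and Hamiltonian forward equations. In the Hamiltonian case the weight has size $(r-t)^{-3/2}$, and they left the gradient estimate at the initial time open. All these arguments rest on one fixed linear semigroup.

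No such semigroup is available when the control enters $\si$, or enters $b$ outside the range of $\si$. For uniformly elliptic equations, coupling arguments replace it; see Porretta and Priola \cite{PoPr} and Song \cite{Song}. Huang and Yang \cite{HY} treated Hamiltonian systems driven by $G$-Brownian motion, where the directions of the noise and the transport term are the same for all controls. Recently Porretta and Redaelli \cite{PR} used coupling to prove sharp estimates for linear chains. We know of no smoothing result in which the hypoelliptic structure itself depends on the control. The basic question is whether H\"ormander's theorem survives optimization: if each control produces a hypoelliptic diffusion, does \eqref{HJBI} regularize bounded data?

The aim of this paper is to answer this question for the main classes of degenerate diffusions. The gradient estimate is Theorem \ref{main}, and Theorem \ref{sharp} shows that its structural hypotheses are sharp. Together they give the following picture.

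$\bullet$ \emph{Step two systems.} Suppose that for each control the noise fields and their first brackets span $\R^d$. Then $u(t,\cdot)$ is Lipschitz if the set of noise fields has box dimension less than one. This covers every finite family of such systems, with arbitrary bounded Lipschitz controlled drifts. The statement fails for a one-parameter family of Gruschin operators.

$\bullet$ \emph{Hamiltonian systems and chains.} The optimal rates $(T-t)^{-1/2},(T-t)^{-3/2},\dots$ hold if all convex combinations of the coupling matrices are surjective. For Hamiltonian particles under a common control, this condition is necessary and sufficient for smoothing with any number of particles.

$\bullet$ \emph{General brackets.} There are two operators, all of whose convex combinations satisfy H\"ormander's condition, such that their maximum has no smoothing effect.

We follow the gradient $p$ of $u$ along the diffusion of the linearized equation. This is Bernstein's method in the adjoint form of Evans \cite{Evans}. The bound on $Z$ says that $p$ is almost orthogonal to the noise directions in use. If a noise field $V$ is in use, the semimartingale $\<V,p\>$ is therefore close to zero. Its diffusion coefficient, however, controls $\<[U,V],p\>$, and a semimartingale cannot diffuse near zero for long. The point is that this occupation bound holds for each $V$ separately, whatever the controls do while $V$ is not in use. It is linear in the width $\ep$ of the neighbourhood of zero, so we can sum it over $\ep^{-\gamma}$ fields when $\gamma<1$.

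Bounding a commutator by horizontal second derivatives is the idea behind the curvature-dimension inequality of Baudoin and Garofalo \cite{BG}, and it is related to the Goh condition in control theory \cite{AS}. For chains we use a nonlinear version of the mixed term from hypocoercivity \cite{Vil}. A convexity assumption on the coupling matrices appears, for linear equations, in Delarue and Menozzi \cite{DM}.

Two questions remain open. We do not know whether a finite family of driftless systems of step three or more has a smoothing effect. For step two systems we do not determine the optimal power of $T-t$.

The paper is organized as follows. Section 2 contains the main results, their proofs and examples. In Section 3 we apply them to McKean-Vlasov FBSDEs. Section 4 contains the proof of an approximation lemma.

\medskip
\noindent\textbf{Notation.}

$\bullet$ $|\cdot|$ is the Euclidean or Hilbert-Schmidt norm, and $^*$ denotes the transpose. For a vector-valued martingale $M$, $[M]$ is the trace of its quadratic variation.

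$\bullet$ We fix a splitting $\R^d=\R^{d_0}\times\cdots\times\R^{d_J}$, $J\ge0$. We write $x=(x^0,\dots,x^J)$, and $\nn_j$ is the derivative in $x^j$. We identify $\R^{d_0}$ with the first factor of $\R^d$.

$\bullet$ For vector fields $U,V$ we write $V\phi=\<V,\nn\phi\>$ and $[U,V]=UV-VU$. We call $V$ \emph{subunit for $\si$ at $x$} if $|\<V(x),\zeta\>|\le|\si^*(x)\zeta|$ for all $\zeta\in\R^d$.

$\bullet$ $C$ and $c$ are positive constants which may change from line to line.

\section{Gradient estimates for controlled FBSDEs}

We first prove two estimates for semimartingales. We then state the main results, prove them, and give examples.

\subsection{Estimates for semimartingales}

In this subsection time runs over $[0,1/2]$ and all time integrals are taken over this interval. The filtration carries a Brownian motion $W$, and martingales may have jumps. The first lemma is the usual consequence of Tanaka's argument.

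\begin{lem}\label{occ}
Let $\d\xi=D\,\d s+\d M$, where $M$ is a real square integrable martingale with continuous part $\int\<H,\d W\>$. Then for every $\ep>0$,
$$\E\int\1_{\{|\xi|\le\ep\}}|H|^2\d s\le6\ep\Big(\E|\xi_{1/2}-\xi_0|+\E\int|D|\d s\Big).$$
\end{lem}

\begin{proof}
Apply It\^o's formula to $\phi(\xi)=(\xi^2+\ep^2)^{1/2}$. We have $|\phi'|\le1$, $\phi''\ge0$, and $\phi''\ge(3\ep)^{-1}$ on $[-\ep,\ep]$. The jump corrections are nonnegative by convexity.
\end{proof}

For $1\le j\le J$, let $\sB_j$ be a compact convex set of surjective $d_j\times d_{j-1}$ matrices.

\begin{prp}\label{chain}
Let $0<\mu_0\le\dots\le\mu_J\le1$ and $L\ge1$. For $0\le j\le J$, let $P^j$ be an $\R^{d_j}$-valued process with deterministic initial value such that
$$\d P^j=-\big(B_{j+1}^*P^{j+1}+R^j\big)\d s+\d M^j,\qquad |P^j|\le L\mu_j,\qquad|R^j|\le L(\mu_j+|Q|).$$
Here $B_j$ is a progressive $\sB_j$-valued process, the term $B_{J+1}^*P^{J+1}$ is absent, the $M^j$ are square integrable martingales, and $M^0$ has continuous part $\int Q\,\d W$. Then
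$$\E\int|Q|^2\d s\le C,\qquad|P^0_0|\le C\Big(\E\int|P^0|^2\d s\Big)^{1/6},\qquad|P^j_0|\le C\mu_{j-1}^{1/12}\quad(1\le j\le J),$$
where $C$ depends only on $L$ and the sets $\sB_j$.
\end{prp}

\begin{proof}
The drift $D^j$ of $P^j$ satisfies $|D^j|\le C(1+|Q|)$. It\^o's formula for $|P^j|^2$ gives
$$\E[M^j]_{1/2}\le C\mu_j\Big(1+\E\int|Q|\d s\Big).$$
Since $\E\int|Q|^2\d s\le\E[M^0]_{1/2}$, we can use this first for $j=0$ and then for all $j$. We obtain
\begin{equation}\label{qv}
\E\int|Q|^2\d s\le C\mu_0,\qquad\E[M^j]_{1/2}\le C\mu_j,\qquad\E\int|D^j|^2\d s\le C.
\end{equation}
Hence $|P^j_0|\le\E|P^j_s|+C\sqrt s$. Put $I_j=\E\int|P^j|^4\d s$, so that $I_j\le L^4$. Averaging over $s\in[0,\theta]$ gives $|P^j_0|\le(I_j/\theta)^{1/4}+C\sqrt\theta$ for $0<\theta\le1/2$. With $\theta=\frac12(I_j/L^4)^{1/3}$, or $\theta\to0$ if $I_j=0$, we get
\begin{equation}\label{avg}
|P^j_0|\le CI_j^{1/6}.
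\end{equation}
For $j=0$ this proves the second assertion.

Let $j\ge1$. For a unit vector $\zeta\in\R^{d_j}$, the compact convex set $\{B^*\zeta:B\in\sB_j\}$ does not contain $0$. So there is $w_\zeta\in\R^{d_{j-1}}$ with $\<B^*\zeta',w_\zeta\>>1$ for all $B\in\sB_j$ and all $\zeta'$ near $\zeta$. Glue these vectors by a smooth partition of unity on the sphere, and extend the result homogeneously of degree three. This gives $w\in C^2(\R^{d_j};\R^{d_{j-1}})$ with
$$\<B^*\zeta,w(\zeta)\>\ge|\zeta|^4,\qquad B\in\sB_j,\ \zeta\in\R^{d_j}.$$
By It\^o's formula and \eqref{qv}, $w(P^j)$ is the sum of a martingale and a process of expected total variation at most $C$. Its expected quadratic variation is also at most $C$. Apply the product rule to $\<P^{j-1},w(P^j)\>$ and take expectations. Using the Kunita-Watanabe inequality for the covariation, we find
$$I_j\le\E\int\<B_j^*P^j,w(P^j)\>\d s\le C\mu_{j-1}+C\E\int|R^{j-1}|\d s+C\big(\E[M^{j-1}]_{1/2}\big)^{1/2}\le C\mu_{j-1}^{1/2}.$$
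Together with \eqref{avg}, this proves the last assertion.
\end{proof}

\subsection{Main results for FBSDEs}

The coefficients in \eqref{HJBI} are assumed to be jointly continuous in all variables, including $a$. We fix constants $K\ge1$, $\lambda\in(0,1]$, $k\ge0$ and $\gamma\in[0,1)$, and sets $\sB_j$ as above. We also fix a function $\rho:\R^d\to\R$ and a possibly empty set $\sV$ of vector fields $V:\R^d\to\R^{d_0}$, with the following two properties.

$\bullet$ $\rho$ and all $V\in\sV$ are $C^2$, and are bounded by $K$ together with their first two derivatives.

$\bullet$ For each $\ep\in(0,1]$ there is $\sV_\ep\subset\sV$ such that
\begin{equation}\label{net}
\#\sV_\ep\le K\ep^{-\gamma},\qquad\min_{V'\in\sV_\ep}\big(\|V-V'\|_\infty+\|\nn V-\nn V'\|_\infty\big)\le\ep\quad\text{for all }V\in\sV.
\end{equation}
The existence of such $K$ and $\gamma<1$ means that $\sV$ has upper box dimension less than one in the $C^1$ norm. A finite set satisfies \eqref{net} with $\gamma=0$.

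For every $(t,a)$, the triple $(b,\si,f)=(b^a,\si^a,f^a)(t,\cdot)$ is required to satisfy the following hypotheses.
\begin{enumerate}
\item[(H1)] The columns of $\si$ take values in $\R^{d_0}$. The functions $b,\si,f$ are $K$-Lipschitz, and $|\si(x)|+|f(x,0,0)|\le K$ for all $x$.
\item[(H2)] For $1\le j\le J$, the component $b^j$ depends only on $x^{j-1},\dots,x^J$, and $\nn_{j-1}b^j\in\sB_j$ a.e.
\item[(H3)] We have $|\<\nn\rho,b\>|\le K$, $|(\nn V)b|\le K$ for $V\in\sV$, and $|\rho|+|\si^*\nn\rho|\ge\lambda$. For every $x$ and every unit vector $\zeta\in\R^{d_0}$, at least one of the following holds:
\begin{enumerate}
\item[(a)] $|\si^*(x)\zeta|\ge\lambda|\rho(x)|^k$;
\item[(b)] there are $U,V\in\sV$, both subunit for $\si$ at $x$, with $|\<[U,V](x),\zeta\>|\ge\lambda|\rho(x)|^k$.
\end{enumerate}
\end{enumerate}

\begin{rem}
The main case is $\rho\equiv1$, $k=0$. The function $\rho$ allows a further degeneracy of order $k$ on a hypersurface. The fields $U,V$ in (b) may depend on $t,a,x,\zeta$ in any way, and they need to be subunit only at the point $x$. The bounds involving $b$ in (H3) are automatic, up to a change of $K$, when $b$ is bounded.
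\end{rem}

We use the following result from \cite{BL}. Under (H1), for bounded Lipschitz $g$, equation \eqref{HJBI} has exactly one bounded continuous viscosity solution $u$. It is the upper value of the game and is Lipschitz in $x$. If $A_1$ is a point and $f=0$, then $u(t,x)=\sup_a\E g(X_T)$. By comparison for BSDEs, $|u|\le e^{KT}(\|g\|_\infty+KT)$.

Set
$$\kappa=\frac{1+k}2\quad\text{if }\sV=\emptyset,\qquad\qquad\kappa=\frac12+\frac{1+k}{1-\gamma}\quad\text{otherwise}.$$

\begin{thm}\label{main}
Assume (H1)--(H3). For every bounded Lipschitz $g$, all $t<T$ and all $x,\bar x\in\R^d$,
\begin{equation}\label{est}
|u(t,x)-u(t,\bar x)|\le C(1+\|g\|_\infty)\sum_{j=0}^J\frac{|x^j-\bar x^j|}{(T-t)^{\kappa+j}}.
\end{equation}
The constant $C$ depends only on $T,K,\lambda,k,\gamma$, the dimensions and the sets $\sB_j$. It does not depend on the control sets or on the Lipschitz constant of $g$.
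\end{thm}

In the next theorem $A_1$ is a point and $f=0$. We say that there is \emph{no smoothing} if, for every $t<T$, the functions $u(t,\cdot)$ obtained from all Lipschitz $g$ with $0\le g\le1$ fail to be equicontinuous at some point.

\begin{thm}\label{sharp}
(1) For a compact set $A\subset[0,\pi]$, consider the controlled Gruschin process $X=(X',X'')$ in $\R\times\R^3$,
$$\d X'=\d W',\qquad\d X''=\sin(X'-a_s)\d W'',\qquad a_s\in A.$$
If $A$ has upper box dimension less than one, Theorem \ref{main} applies with $J=0$ and $k=0$. If $A=[0,\pi]$, there is no smoothing. For each $\gamma\in(0,1)$ there is a set $A$ for which \eqref{net} holds with this $\gamma$, while \eqref{est} fails for every exponent $\kappa<\frac12+\frac1{2(1-\gamma)}$.

(2) Let $A$ be a compact set of $n_1\times n_0$ matrices. Consider $N$ Hamiltonian particles under a common control,
$$\d X^0=\d W,\qquad\d X^1=a_sX^0\d s,\qquad a_s\in A,$$
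where $X^0$ and $W$ are $n_0\times N$ matrices and $X^1$ is an $n_1\times N$ matrix. If every matrix in the convex hull of $A$ is surjective, then \eqref{est} holds with $\kappa=1/2$ for every $N$. Otherwise there is no smoothing for $N=n_0+3$.

(3) Let $T\le\pi/4$, and consider the process $(X',X'')$ in $\R^4\times\mathbb C^4$ given by
$$\d X'=\d W,\qquad\d X''=\big(\mathrm iX''+(1+\mathrm ia_s)X'\big)\d s,\qquad a_s\in[-1,1].$$
The operator in \eqref{HJBI} is the maximum of the two generators with $a=\pm1$. Every convex combination of them satisfies the parabolic H\"ormander condition, but there is no smoothing.
\end{thm}

For instance, (2) with $A=\{-1,1\}$ shows that the equation
$$\partial_tu+\tfrac12\Delta_{x^0}u+|\<x^0,\nn_1u\>|=0\quad\text{on }\R^4\times\R^4,$$
which is built from two Kolmogorov operators, has no smoothing effect.

\subsection{Proofs of the main results}

We begin with two reductions for Theorem \ref{main}. We may assume $T\le1$: if $T-t>1$, we apply the result on $[t,t+1]$ with terminal function $u(t+1,\cdot)$. We may also assume $\|g\|_\infty\le1$. Indeed, dividing $u$ by $G=1+\|g\|_\infty$ replaces $f$ by $G^{-1}f(x,Gy,Gz)$, which still satisfies (H1).

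Since $u$ need not be smooth, we work with an approximation. Let $h=T/n$, $\eta=h^2$ and $t_i=ih$. Choose finite $1/n$-nets $A_1^n,A_2^n$ of $A_1,A_2$, and put $A^n=A_1^n\times A_2^n$. For $a\in A^n$ and $i<n$, let $(b,\si,f)$ be the coefficients at $(t_i,a)$. Let $\tilde b,\tilde\si,\tilde f$ be their convolutions with a smooth probability density supported in a ball of radius $\eta$, and set $\Sigma=(\tilde\si,K\eta I_d)$. As the sets $\sB_j$ are closed and convex, $\tilde b$ satisfies (H2). Also $|\tilde b-b|\le K\eta$ and $|\tilde\si-\si|\le K\eta$. In particular,
\begin{equation}\label{dom}
|\si^*(x)\zeta|\le\sqrt2\,|\Sigma^*(x)\zeta|,\qquad x,\zeta\in\R^d.
\end{equation}

Let $\Psi_0(y)=\min_{\alpha\in A_1^n}\max_{\beta\in A_2^n}y^{(\alpha,\beta)}$ for $y\in\R^{A^n}$. Let $\Psi$ be its convolution with a smooth probability density supported in $[-\eta,\eta]^{A^n}$. Let $u_n$ be a mollification of $g$ at scale $\eta$. For $i=n-1,\dots,0$ and $a\in A^n$, let $v=v_i^a$ solve
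\begin{equation}\label{step}
\partial_tv+\tfrac12\Tr(\Sigma\Sigma^*\nn^2v)+\<\tilde b,\nn v\>+\tilde f(x,v,\tilde\si^*\nn v)=0\ \text{ on }[t_i,t_{i+1}),\qquad v(t_{i+1},\cdot)=u_{i+1},
\end{equation}
and put $u_i(x)=\Psi\big((v_i^a(t_i,x))_{a\in A^n}\big)$. The next lemma is proved in the Appendix.

\begin{lem}\label{approx}
(1) Each $v_i^a$ is smooth for $t<t_{i+1}$ and has a bounded gradient. At each point, $\nn u_i$ is a convex combination of the vectors $\nn v_i^a(t_i,\cdot)$. The linear interpolation in time of $(u_i)$ converges to $u$ locally uniformly as $n\to\infty$.

(2) Fix $i<n$, $a\in A^n$, $t\in[t_i,t_{i+1})$ and $x\in\R^d$. On some filtered space with an $(m+d)$-dimensional Brownian motion $W$, there are adapted processes $X$ and $a_s$ on $[t,T)$, started from $x$ and $a$, with the following properties. The process $a_s$ is $A^n$-valued and constant on each interval of the grid. Write $v,\tilde b,\tilde\si,\Sigma,\tilde f$ for the functions belonging to the current interval and the current index $a_s$, evaluated along $X$. Put $p=\nn v$ and $q=(\nn^2v)\Sigma$. Then
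\begin{align}
\d X&=(\tilde b+\tilde\si\nn_z\tilde f)\d s+\Sigma\,\d W,\label{X}\\
\d p&=-\Big\{(\nn\tilde b)^*p+\sum_{l=1}^m(\nn\tilde\si_l)^*\big(q_l+\partial_{z_l}\tilde f\,p\big)+\partial_y\tilde f\,p+\nn_x\tilde f\Big\}\d s+\d M,\label{adj}
\end{align}
where $\tilde\si_l,q_l$ denote columns and $M$ is a square integrable martingale with continuous part $\int q\,\d W$. Moreover,
\begin{equation}\label{energy}
\E\int_t^T|\Sigma^*p|^2\d s\le C,
\end{equation}
where $C$ depends only on $K$ and the dimensions.
\end{lem}

\noindent\textbf{\emph{Proof of Theorem \ref{main}.}}
Fix $n$, and define the finite numbers
$$\cN_j=\sup(T-t)^{\kappa+j}|\nn_jv_i^a(t,x)|,\qquad\cN=1+\sum_{j=0}^J\cN_j,\qquad\mu_j=\frac{1+\cN_0+\dots+\cN_j}{\cN}.$$
The supremum is over $i<n$, $a\in A^n$, $t\in[t_i,t_{i+1})$ and $x\in\R^d$. By Lemma \ref{approx} (1), it suffices to show that $\cN\le C$. All constants below depend only on the quantities listed in the theorem.

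\smallskip
\emph{Step 1: Claim: $\mu_0\ge c$.}
Fix $(i,a,t,x)$, put $\tau=T-t$, and take the processes of Lemma \ref{approx} (2). For $s\in[0,1/2]$ set
$$P^j_s=\cN^{-1}\tau^{\kappa+j}p^j_{t+\tau s},\qquad Q_s=\cN^{-1}\tau^{\kappa+1/2}q^0_{t+\tau s},$$
where $q^0$ consists of the first $d_0$ rows of $q$. From now on every process is read at time $t+\tau s$, and $W$ is rescaled to be a Brownian motion in $s$. The letter $\si$ denotes the unmollified coefficient for the current interval and index.

Since $T-(t+\tau s)\ge\tau/2$, we have $|P^j|\le C\mu_j$. By (H2), the $j$-th block of $(\nn\tilde b)^*p$ is $(\nn_j\tilde b^{j+1})^*p^{j+1}$ plus terms involving only $p^0,\dots,p^j$. By (H1), the sum over $l$ in \eqref{adj} involves only $q^0$ and $p^0$. Multiply the $j$-th block of the drift in \eqref{adj} by $\cN^{-1}\tau^{\kappa+j+1}$, and use $\tau\le1$ and $\cN^{-1}\le\mu_j$. This shows that the $P^j$ satisfy the hypotheses of Proposition \ref{chain}, with $B_j=\nn_{j-1}\tilde b^j$ and $L=C$.

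Thus $|P_0^j|\le C\mu_{j-1}^{1/12}$ for $j\ge1$. Taking the supremum over $(i,a,t,x)$ gives
$$\mu_j=\mu_{j-1}+\cN_j/\cN\le C\mu_{j-1}^{1/12}.$$
Since $\mu_J=1$, the claim follows. We also record, from Proposition \ref{chain}, \eqref{dom} and \eqref{energy}, that
\begin{equation}\label{small}
\E\int|Q|^2\d s\le C,\qquad\E\int|\si^*P^0|^2\d s\le C\tau^{2\kappa-1}\cN^{-2}.
\end{equation}

\smallskip
\emph{Step 2: Occupation bounds.}
Let $0<\delta\le\lambda/2$. By \eqref{X} and (H3), the process $\rho(X)/\sqrt\tau$ has bounded drift and bounded diffusion coefficient $\Sigma^*\nn\rho$. By (H3) and \eqref{dom}, the norm of this coefficient is at least $\lambda/(2\sqrt2)$ when $|\rho|\le\delta\sqrt\tau$. Lemma \ref{occ} gives
\begin{equation}\label{occrho}
\E\int\1_{\{|\rho(X)|\le\delta\sqrt\tau\}}\d s\le C\delta.
\end{equation}

For $V\in\sV$ let $\xi^V=\<V(X),P^0\>$, a process bounded by $C$. By the product rule and (H3), its drift is bounded by $C(1+|Q|)$. Its continuous martingale part is $\int\<H^V,\d W\>$, where
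\begin{equation}\label{HV}
H^V=Q^*V+\sqrt\tau\,\big((\nn V)\Sigma\big)^*P^0=\cN^{-1}\tau^{\kappa+1/2}\,\Sigma^*\nn(Vv).
\end{equation}
Lemma \ref{occ} and \eqref{small} give
\begin{equation}\label{occV}
\E\int\1_{\{|\xi^V|\le\ep\}}|H^V|^2\d s\le C\ep,\qquad V\in\sV,\ \ep>0.
\end{equation}

\smallskip
\emph{Step 3: Claim: $\E\int|P^0|^2\d s\le C\delta+C_\delta\cN^{-2}$.}
Put $\lambda_\tau=\lambda(\delta\sqrt\tau)^k$ and let $\ep\in(0,1]$. Consider a time and a sample point at which $|\rho(X)|>\delta\sqrt\tau$ and $P^0\ne0$, and apply (H3) with $\zeta=P^0/|P^0|$.

If (a) holds, then $|P^0|^2\le\lambda_\tau^{-2}|\si^*P^0|^2$. When $\sV=\emptyset$ this is the only case. Then $\lambda_\tau^2=\lambda^2\delta^{2k}\tau^{2\kappa-1}$, and the claim follows from \eqref{small} and \eqref{occrho}. So let $\sV\ne\emptyset$.

If $|\si^*P^0|>\ep$, then $|P^0|^2\le C\ep^{-2}|\si^*P^0|^2$, because $P^0$ is bounded.

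In the remaining case, (b) holds with some $U,V\in\sV$, and $|\si^*P^0|\le\ep$. Since $U$ and $V$ are subunit at $X$, we have $|\xi^U|\le\ep$ and $|\xi^V|\le\ep$. Subunitness and \eqref{dom} also give
$$|[U,V]v|\le|U(Vv)|+|V(Uv)|\le\sqrt2\,|\Sigma^*\nn(Vv)|+\sqrt2\,|\Sigma^*\nn(Uv)|.$$
By (b) and \eqref{HV}, it follows that
$$\sqrt\tau\,\lambda_\tau|P^0|\le\sqrt\tau\,|\<[U,V],P^0\>|\le\sqrt2\,\big(|H^U|+|H^V|\big).$$
Choose $V'\in\sV_\ep$ within distance $\ep$ of $V$, as in \eqref{net}. Then $|\xi^{V'}|\le C\ep$, and the first expression in \eqref{HV} shows that $|H^V-H^{V'}|\le C\ep(1+|Q|)$. The same applies to $U$.

Combining the cases, we have at every time and sample point
\begin{align*}
|P^0|^2\le{}&C\1_{\{|\rho(X)|\le\delta\sqrt\tau\}}+C(\lambda_\tau^{-2}+\ep^{-2})|\si^*P^0|^2\\
&+\frac C{\tau\lambda_\tau^2}\Big(\sum_{V'\in\sV_\ep}\1_{\{|\xi^{V'}|\le C\ep\}}|H^{V'}|^2+\ep^2(1+|Q|^2)\Big).
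\end{align*}
Integrate this inequality and use \eqref{net}, \eqref{small}, \eqref{occrho} and \eqref{occV}:
$$\E\int|P^0|^2\d s\le C\delta+C(\lambda_\tau^{-2}+\ep^{-2})\tau^{2\kappa-1}\cN^{-2}+\frac{C\ep^{1-\gamma}}{\tau\lambda_\tau^2}.$$
Take $\ep=(\delta\tau\lambda_\tau^2)^{1/(1-\gamma)}$, which is at most $1$. The last term is then $C\delta$. By the definition of $\kappa$, we have $\ep^2=c_\delta\tau^{2\kappa-1}$ and $\lambda_\tau^2\ge c_\delta\tau^{2\kappa-1}$, with $c_\delta>0$ independent of $\tau$. The claim follows.

\smallskip
\emph{Step 4: Conclusion.}
By Proposition \ref{chain} and Step 3, $|P_0^0|\le C(\delta+C_\delta\cN^{-2})^{1/6}$. Taking the supremum over $(i,a,t,x)$ and using Step 1, we get
$$c\le\mu_0\le\cN^{-1}+C(\delta+C_\delta\cN^{-2})^{1/6}.$$
Choose $\delta$ so that $C\delta^{1/6}\le c/2$. Then $\cN$ is bounded by a constant independent of $n$ and $g$.
\qed

\medskip
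\noindent\textbf{\emph{Proof of Theorem \ref{sharp}.}}
(1) Take $\rho\equiv1$, and let $\sV$ consist of $\partial_{x'}$ and the fields $\sin(x'-a)\partial_{x''_l}$ with $a\in A$, $l\le3$. The bracket of $\partial_{x'}$ with such a field is $\cos(x'-a)\partial_{x''_l}$, so (H3) holds. The map from $a$ to these fields is Lipschitz in the $C^1$ norm. Hence \eqref{net} holds if $A$ can be covered by $C\ep^{-\gamma}$ intervals of length $\ep$.

Let $g_\delta(x)=\min(1,\delta/|x''|)$, which is Lipschitz and superharmonic in $x''$. Under every control $X''$ is a time-changed Brownian motion in $\R^3$. So the corresponding solution satisfies $u\le g_\delta$. If $A=[0,\pi]$, the control $a_s=X'_s\bmod\pi$ keeps $X''$ constant. Then $u=g_\delta$ at all times, and there is no smoothing.

Now let $A=\{0\}\cup\{n^{-(1-\gamma)/\gamma}:n\ge1\}$. This set can be covered by $C\ep^{-\gamma}$ intervals of length $\ep$, and $\mathrm{dist}(x',A)\le C(x')^{1/(1-\gamma)}$ for $x'\in[0,1]$. Let $\tau=T-t\le1/4$. Start from $(\sqrt\tau,0)$, and let $a_s$ be the smallest of the points of $A$ nearest to $X'_s$. With a probability that is positive and independent of $\tau$, the process $X'$ stays in $[0,2\sqrt\tau]$ up to time $T$. Given such a path, $X''_T$ is a centered Gaussian vector with variance at most $C\delta^2$, where
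$$\delta:=\tau^{\frac12+\frac1{2(1-\gamma)}}.$$
For the terminal function $g_\delta$ we therefore have $u(t,\sqrt\tau,0)\ge c$. On the other hand, $u(t,\sqrt\tau,x'')\le c/2$ when $|x''|=2\delta/c$. So the Lipschitz constant of $u(t,\cdot)$ is at least $c^2/(4\delta)$.

(2) The map $x^0\mapsto Bx^0$ is surjective whenever $B$ is. So the positive assertion is Theorem \ref{main} with $J=1$, $\rho\equiv1$, $k=0$ and $\sV=\emptyset$.

Conversely, suppose that $\sum_l\theta_lB_l^*e=0$ for a unit vector $e$ and a finite convex combination of matrices $B_l\in A$. Let $N=n_0+3$. Denote the rows of $X^0$ by $w_1,\dots,w_{n_0}\in\R^N$, and put $y=(X^1)^*e\in\R^N$. We use the same letters for the corresponding functions of the state. The $w_l$ are independent Brownian motions, and under every control
\begin{equation}\label{span}
\frac{\d y}{\d s}\in\mathrm{span}(w_1,\dots,w_{n_0}).
\end{equation}
Let $\Lambda=|y\wedge w_1\wedge\dots\wedge w_{n_0}|$ be the volume spanned by these vectors. It does not change when $y$ moves in the directions \eqref{span}. As a function of one $w_l$, it is a multiple of the distance from $w_l$ to the span of the other $n_0$ vectors, and this span has codimension three. Hence $1/\Lambda$ is harmonic in each $w_l$ on $\{\Lambda>0\}$.

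Suppose that $\Lambda_t>\delta$. By It\^o's formula, $1/\Lambda$ stopped when $\Lambda$ reaches $\delta$ is a bounded martingale. Thus $\P(\Lambda_T\le\delta)\le\delta/\Lambda_t$ under every control. Take
$$g_\delta=(1-|y|/\delta)^+(1-|x^0|)^+,$$
which satisfies $g_\delta\le\1_{\{\Lambda\le\delta\}}$. The corresponding solutions $u_\delta(t,\cdot)$ tend to $0$ as $\delta\to0$ at every point where $\Lambda>0$. These points are dense.

Now start from a point where $y=0$. Use a deterministic periodic control which spends the fraction $\theta_l$ of each period at $B_l$. As the period tends to zero, $y_T\to0$ a.s., because $X^0$ is continuous. Hence $u_\delta(t,x)\ge\E(1-|X^0_T|)^+>0$ for all $\delta$. So the functions $u_\delta(t,\cdot)$ are not equicontinuous at $x$.

(3) The generator is affine in $a$. So the supremum is attained at $a=\pm1$, and the convex combinations correspond to constant $a\in[-1,1]$. Let $e_1,\dots,e_4$ be the standard basis of $\R^4$. Bracketing $\partial_{x'_l}$ with the drift once and twice gives, up to sign, the directions $(1+\mathrm ia)e_l$ and $\mathrm i(1+\mathrm ia)e_l$ in $\mathbb C^4$. These span $\mathbb C^4$ over $\R$, so H\"ormander's condition holds.

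Put $y_s=\mathrm{Im}(e^{-\mathrm is}X''_s)$ and $w_1=X'$. Then
$$\frac{\d y}{\d s}=(a_s\cos s-\sin s)\,w_1.$$
Thus \eqref{span} holds with $n_0=1$ and $N=4$, and the admissible control $a_s=\tan s$ keeps $y$ constant. The argument of (2) applies, with $g_\delta=(1-|\mathrm{Im}(e^{-\mathrm iT}x'')|/\delta)^+(1-|x'|)^+$.
\qed

\subsection{Examples}

In all the examples (H1) is assumed, and the Lipschitz driver $f^a$ is otherwise arbitrary.

\begin{exa}[Switching between step two systems]\label{ex1}
Let $J=0$. Let $\si^{(1)},\dots,\si^{(n)}$ be matrix fields which are bounded together with their first two derivatives. Suppose that their columns satisfy
$$\sum_l\<\si^{(i)}_l,\zeta\>^2+\sum_{l,l'}\<[\si^{(i)}_l,\si^{(i)}_{l'}],\zeta\>^2\ge c|\zeta|^2,\qquad1\le i\le n.$$
Assume that the drifts $b^a$ are uniformly bounded, and that for each $(t,a,x)$ there is an $i$ with $\si^a\si^{a*}(t,x)\ge\si^{(i)}\si^{(i)*}(x)$. Then
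$$\|\nn u(t,\cdot)\|_\infty\le C(1+\|g\|_\infty)(T-t)^{-3/2}.$$
\end{exa}

Indeed, (H3) holds with $\rho\equiv1$, $k=0$, $\gamma=0$ and $\sV$ the set of all the columns. No relation between the $n$ systems is needed. For example, the players may switch between the pair $(\partial_3,\ \cos x_3\,\partial_1+\sin x_3\,\partial_2)$ on $\R^3$ and finitely many rigid motions of it. The drifts need not lie in the range of $\si^a$, so the equation may depend nonlinearly on the full gradient.

\begin{exa}[Gruschin type processes]
Let $J=0$ and $x=(x',x'')\in\R\times\R^{d-1}$. Assume that the drifts are uniformly bounded and that, for some $k\ge0$,
$$|\si^{a*}(t,x)\zeta|^2\ge c\big(|\zeta'|^2+|\sin x'|^{2k}|\zeta''|^2\big).$$
Then $\|\nn u(t,\cdot)\|_\infty\le C(1+\|g\|_\infty)(T-t)^{-(1+k)/2}$.
\end{exa}

Here we take $\rho=\sin x'$ and $\sV=\emptyset$. The rate is optimal for integers $k\ge1$. To see this, consider $\d X'=\d W'$, $\d X''=\sin^k(X')\d W''$ in $\R^2$, started at $0$, and let $g$ approach $\1_{\{x''>0\}}$. The derivative in $x''$ tends to $(2\pi)^{-1/2}\E(\int_t^T\sin^{2k}X'_s\,\d s)^{-1/2}$. By Jensen's inequality this is at least $c(T-t)^{-(1+k)/2}$.

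\begin{exa}[Hamiltonian systems and chains]\label{ex3}
Assume (H2), and assume that $|\si^{a*}\zeta|\ge\lambda|\zeta|$ for $\zeta\in\R^{d_0}$. Then
$$\|\nn_ju(t,\cdot)\|_\infty\le C(1+\|g\|_\infty)(T-t)^{-1/2-j},\qquad0\le j\le J.$$
\end{exa}

This is the case $\rho\equiv1$, $k=0$, $\sV=\emptyset$. The drift may have linear growth, and both the volatility and the coupling matrices may be controlled. The rates are attained by $\d X^0=\d W$, $\d X^j=X^{j-1}\d s$, for which $X^j_T$ is Gaussian with variance proportional to $(T-t)^{2j+1}$. Theorem \ref{main} also allows the noise in the first block to be as in Example \ref{ex1}, provided the bounds on $b$ in (H3) hold. The rates are then $(T-t)^{-3/2-j}$.

\section{Applications to McKean-Vlasov FBSDEs}

Let $\mathcal P_2$ denote the probability measures with finite second moment on the relevant Euclidean space, with the Wasserstein distance $\mathbb W_2$. For a square integrable initial value $\xi$ independent of $W$, consider
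\begin{equation}\label{MV}
\begin{cases}
\d X_s=b(s,X_s,\P_{X_s})\d s+\si(s,X_s,\P_{X_s})\d W_s,&X_t=\xi,\\
\d Y_s=-f(s,X_s,Y_s,Z_s,\P_{(X_s,Y_s,Z_s)})\d s+Z_s\d W_s,&Y_T=g(X_T,\P_{X_T}).
\end{cases}
\end{equation}
We make the following assumption.
\begin{enumerate}
\item[(\~H)] The functions $b,\si,f$ are continuous, and uniformly $\mathbb W_2$-Lipschitz in the measure. For each fixed time and measures they satisfy (H1)--(H3), with the same constants and the same $\sB_j,\rho,\sV$. The function $g$ is bounded and Borel.
\end{enumerate}
The usual contraction argument gives a unique solution of \eqref{MV}; see \cite{Li}. For the backward equation it needs only a square integrable terminal value. Now freeze the laws in \eqref{MV}, and solve the resulting ordinary FBSDE from $X_t=x$. Let $\mathcal U(t,x,\P_\xi)$ be the initial value of its backward component. For smooth data, $\mathcal U$ solves the associated nonlocal PDE of mean-field type \cite{Li}.

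\begin{thm}\label{MVthm}
Assume (\~H). For all $t<T$, $x,\bar x\in\R^d$ and $\nu\in\mathcal P_2$,
$$|\mathcal U(t,x,\nu)-\mathcal U(t,\bar x,\nu)|\le C(1+\|g\|_\infty)\sum_{j=0}^J\frac{|x^j-\bar x^j|}{(T-t)^{\kappa+j}},$$
where $C$ is as in Theorem \ref{main}. In particular, $C$ does not depend on $\nu$ or on the Lipschitz constants in the measure variable.
\end{thm}

\begin{proof}
Fix $t,\nu,x,\bar x$, and denote the frozen coefficients by $\hat b,\hat\si,\hat f,\hat g$. They satisfy (H1)--(H3) at each time. The functions $\hat b$ and $\hat\si$ are continuous in time, and $\hat f$ is measurable in time.

Extend $\hat f$ by zero outside $[t,T]$, and let $f_n$ be its mollifications in time. They satisfy (H1). For a.e.\ $s$ they converge to $\hat f(s,\cdot)$ on a countable dense set, and hence everywhere by the Lipschitz bound. Choose Lipschitz functions $g_n$ with $\|g_n\|_\infty\le\|g\|_\infty$ which converge to $\hat g$ in $L^2$ of the sum of the laws of $X_T$ started from $x$ and from $\bar x$.

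Theorem \ref{main}, with $A$ a single point, gives the desired inequality for the data $(\hat b,\hat\si,f_n,g_n)$. By the $L^2$ stability estimate for BSDEs and dominated convergence, the two initial values converge to $\mathcal U(t,x,\nu)$ and $\mathcal U(t,\bar x,\nu)$.
\end{proof}

\begin{rem}
For a forward Hamiltonian system as in Example \ref{ex3}, Theorem \ref{MVthm} gives the rate $(T-t)^{-1/2}$ in the velocity and $(T-t)^{-3/2}$ in the position. For bounded data, this is the estimate left open at the end of \cite[Section 3]{FRZ}. The terminal function may be discontinuous, and the law may enter both the noise and the coupling matrix.
\end{rem}

\section{Appendix: proof of Lemma \ref{approx}}

Recall that $T\le1$ and $\|g\|_\infty\le1$. We split the proof into four steps.

\smallskip
\emph{Step 1: The scheme is well defined.}
The function $\Psi_0$ is nondecreasing, is positively homogeneous of degree one, and commutes with the addition of a constant to all coordinates. Hence the numbers $\pi_a=\partial_a\Psi$ are nonnegative and sum to one, and $|\Psi-\Psi_0|\le\eta$. Euler's identity $\Psi_0(y)=\<\nn\Psi_0(y),y\>$, valid a.e., gives after convolution
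\begin{equation}\label{euler}
\Big|\Psi(y)-\sum_a\pi_a(y)y^a\Big|\le\eta.
\end{equation}

Suppose that $u_{i+1}$ is bounded and $C^1$ with bounded gradient. Define $v_i^a$ by the FBSDE with forward coefficients $(\tilde b,\Sigma)$, terminal function $u_{i+1}$, and driver $\tilde f$ evaluated at the first $m$ components of $Z$. We use the following standard fact; see \cite{PP}, \cite[Theorem 3.1]{MaZ} and \cite{Zbook}. If the coefficients and the terminal function are $C^1$ with bounded derivatives, then the resulting function is a viscosity solution of the associated equation, and its gradient exists and is bounded and continuous up to the terminal time.

Equation \eqref{step} is uniformly parabolic and has smooth coefficients. So interior regularity \cite{LSU} shows that $v_i^a$ is smooth for $t<t_{i+1}$. Comparison for BSDEs gives $|v_i^a|\le e^{Ch}(\|u_{i+1}\|_\infty+Ch)$. Thus $u_i$ is again bounded and $C^1$ with bounded gradient, and
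\begin{equation}\label{convex}
\nn u_i=\sum_a\pi_a\nn v_i^a(t_i,\cdot).
\end{equation}
Iterating, we see that all the $u_i$ and $v_i^a$ are bounded by a constant independent of $n$.

\smallskip
\emph{Step 2: The process.}
On each interval of the grid we solve \eqref{X} with the current index. Before the end of the interval the drift is locally Lipschitz, and it has linear growth throughout. So the solution exists and extends continuously to the endpoint. At a grid time $t_i<T$ we draw the new index $a$, using independent randomness, with probability $\pi_a\big((v_i^{a'}(t_i,X_{t_i}))_{a'}\big)$.

Differentiating \eqref{step} in $x$ and applying It\^o's formula gives \eqref{adj} between grid times, with $\d M=q\,\d W$. The process $p$ is bounded, and its drift is at most $C(1+|p|+|q|)$. It\^o's formula for $|p|^2$, with localization, then shows that $\E\int_t^T|q|^2\d s<\infty$. At a grid time we have $p_{t_i-}=\nn u_i(X_{t_i})$. By \eqref{convex}, the jump of $p$ has conditional mean zero. Adding these finitely many bounded jumps to $\int q\,\d W$ gives the martingale $M$.

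\smallskip
\emph{Step 3: Uniform bounds.}
Put $Y=v(s,X_s)$ and $Z=\Sigma^*p$. Between grid times,
$$\d Y=\big(-\tilde f+\<\nn_z\tilde f,\tilde\si^*p\>\big)\d s+\<Z,\d W\>,$$
and the drift is bounded by $C(1+|Z|)$. By \eqref{euler}, each jump of $Y$ has conditional mean at most $\eta$ in absolute value. So each jump of $Y^2$ has conditional mean at least $-C\eta$. Since $Y$ is bounded and $n\eta\le1$, It\^o's formula for $Y^2$ gives
$$\E\int_t^T|Z|^2\d s\le C+C\E\int_t^T|Z|\d s.$$
This proves \eqref{energy}, and completes the proof of (2).

Similarly, It\^o's formula for $|p|^2$ and Gronwall's inequality give $|\nn v_i^a|\le C(1+\|\nn g\|_\infty)$, uniformly in $n$. The drift of $Y$ is therefore bounded uniformly in $n$. It follows that
$$|u_i(x)-u_{i'}(x)|\le C'(1+|x|)\,|t_i-t_{i'}|^{1/2},$$
where $C'$ may depend on $g$ and on $\sup_{t,a}|b^a(t,0)|$, but not on $n$.

\smallskip
\emph{Step 4: Convergence.}
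By Step 3 and the Arzel\`a-Ascoli theorem, every subsequence of the interpolated schemes has a further subsequence converging locally uniformly. The limit $\bar u$ is bounded and continuous, with $\bar u(T,\cdot)=g$. We show that $\bar u$ solves \eqref{HJBI} by the argument of Barles and Souganidis \cite{BS}. Uniqueness then gives $\bar u=u$.

Let $S_i^a$ be the solution operator of \eqref{step}, which maps the terminal function to the solution at time $t_i$. It is monotone, by comparison for BSDEs. Let $\varphi$ be a smooth function on $[0,T]\times\R^d$ which is constant outside a compact set. Let $G^a[\varphi]$ be the sum of $\partial_t\varphi$ and the expression in braces in \eqref{HJBI}, evaluated at $\varphi$. By It\^o's formula, $\varphi(s,X_s)$ solves the BSDE which defines $S_i^a$, with an additional source term $-G^a[\varphi]+o(1)$. Linearizing the difference of the two BSDEs gives, for any constants $c_n\to0$,
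\begin{equation}\label{cons}
S_i^a\big(\varphi(t_{i+1},\cdot)+c_n\big)(x)=\varphi(t_i,x)+c_n+h\,G^a[\varphi](t_i,x)+o(h).
\end{equation}
The error is uniform in $i$ and $a$, and locally uniform in $x$.

Suppose that $\bar u-\varphi$ has a strict global maximum, equal to $0$, at $(t,x)$ with $t<T$. We may assume that the constant value of $\varphi$ at infinity exceeds $1+\sup_{n,i}\|u_i\|_\infty$. Then $u_i-\varphi(t_i,\cdot)$ attains its maximum $c_n$ over the grid and $\R^d$ at points $(t_{i_n},x_n)\to(t,x)$, and $c_n\to0$. By monotonicity of $S_i^a$ and $\Psi$, the expansion \eqref{cons} and $\eta=o(h)$,
$$0\le\min_{\alpha\in A_1^n}\max_{\beta\in A_2^n}G^a[\varphi](t_{i_n},x_n)+o(1).$$
The coefficients are continuous and $A$ is compact, so in the limit $\inf_\alpha\sup_\beta G^a[\varphi](t,x)\ge0$. Thus $\bar u$ is a subsolution. The same argument at a minimum shows that it is a supersolution.
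\qed

\end{document}
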